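\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\ec}{\mathrm{ec}}
\newcommand{\dc}{\mathrm{dc}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\fl}{\mathrm{fl}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\idea}[1]{\par\medskip\noindent\textbf{\textit{#1}}\ }
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
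\renewcommand{\Re}{\operatorname{Re}}

\title[A short proof of the joint CLT for Littlewood $L^p$-norms]
{A Short Proof of the Joint Functional Central Limit Theorem for the
$L^p$-Norms of Random Littlewood Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $q_n(z)=\sum_{j<n}\eps_jz^j$ be formed from one sequence of
independent random signs. Chen, Fang, and Zhang proved that
\[
\sqrt n\,\bigl(n^{-p/2}\|q_n\|_p^p-\Gamma(1+p/2)\bigr),
\qquad n=\lfloor Ne^t\rfloor,
\]
converges in law, as a function of $(p,t)$ on any compact rectangle in
$(0,\infty)\times\R$, to an explicit series of independent
Ornstein--Uhlenbeck processes. We give a short, self-contained proof
based on two estimates. For a smooth angular statistic, the matrix of
second differences in the signs has operator norm $O(n^{-1/2})$. This
yields both the Gaussian limit and the increment bound in the length.
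For a bump function of arbitrary radius, the moments of the statistic
are bounded uniformly in the radius. Since $|z|^p$ is a superposition of
such bumps, all positive exponents are treated together. The proof also
gives convergence of every derivative in $p$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Littlewood polynomials and their norm profiles}

A polynomial with all coefficients equal to $\pm1$ is called a Littlewood
polynomial. Its $L^p$-norms on the unit circle measure how evenly its
modulus is spread, and its $L^4$-norm determines the merit factor of the
coefficient sequence. We study the random model
\[
q_n(z)=\sum_{j=0}^{n-1}\eps_jz^j,\qquad n\ge1,
\]
in which one sequence $(\eps_j)_{j\ge0}$ of independent uniform signs
serves for all lengths. Let $\mu$ be normalized Haar measure on
$\T=\R/2\pi\mathbb Z$, and for $p>0$ put
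\[
T_n^{(p)}=\frac{\|q_n\|_p^p}{n^{p/2}}
=\int_\T\Bigl|\frac{q_n(e^{i\theta})}{\sqrt n}\Bigr|^p\dd\mu(\theta),
\qquad m_p=\Gamma\Bigl(1+\frac p2\Bigr).
\]
The problem is to describe the fluctuations of $T_n^{(p)}$ around $m_p$
when $p$ and $n$ vary together.

\subsection{Previous results}

Borwein and Lockhart \cite{BL01} showed that $\E T_n^{(p)}\to m_p$. At
$p=4$, the variance formula of Jedwab \cite{Jed24} and the moment
asymptotics of Katz and Ramirez \cite{KR25} give a Gaussian limit of
variance $16/3$ on the scale $n^{-1/2}$. For real trigonometric
polynomials, Angst and Poly \cite{AP23} proved a central limit theorem
for the angular integral of a fixed function with rapidly decaying
Hermite coefficients. Their variance contains a fourth-cumulant term,
whose counterpart appears in Proposition~\ref{prop:cov} below.

The joint limit in $p$ and $n$ is due to Chen, Fang, and Zhang
\cite{CFZ26}, and theirs is the only earlier proof we know. They expand
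$x^{p/2}$ in Laguerre polynomials. Finitely many modes are treated by
counting Walsh coefficients and applying the functional de Jong theorem
of \cite{DKP22}. Most of their work goes into the remaining modes. It
involves a moving degree cutoff, Abel blocks of the Laguerre semigroup,
asymptotics of Kummer functions, Lindeberg comparisons for Fourier
projections, and small-ball bounds at several angles. A separate Stein
argument handles the centering. The proof given here needs none of these
steps.

\subsection{Main results}

Fix $K=[p_-,p_+]\subset(0,\infty)$ with $p_-<p_+$, and $I_T=[-T,T]$ with
$T>0$. Put $n_N(t)=\lfloor Ne^t\rfloor$ and $n_\pm=n_N(\pm T)$, where $N$
is so large that $1\le n_-<n_+$. The two centerings are
\[
Y_n^{\ec}(p)=\sqrt n\,\bigl(T_n^{(p)}-\E T_n^{(p)}\bigr),\qquad
Y_n^{\dc}(p)=\sqrt n\,\bigl(T_n^{(p)}-m_p\bigr).
\]
For $*\in\{\ec,\dc\}$, the floor field is
$\mathcal Z_N^{*,\fl}(t)=Y^*_{n_N(t)}$. The polygonal field
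$\mathcal Z_N^{*,\poly}$ equals $Y^*_{n_-}$ at $t=-T$ and $Y_n^*$ at
$t=\log(n/N)$ for $n_-<n\le n_+$. It is affine between these knots and
constant after the last one.

For $a\ge1$, define
\[
c_a(p)=m_p(-1)^a\binom{p/2}{a},\qquad
V_a=\bigl\|\mathbf 1_{[0,1]}^{*a}\bigr\|_{L^2(\R)}^2
=\frac1{2\pi}\int_\R\Bigl(\frac{\sin(x/2)}{x/2}\Bigr)^{2a}\dd x .
\]
The last equality is Plancherel's theorem, and it shows that
$0<V_a\le V_1=1$. Let $G^{(a)}$, $a\ge2$, be independent continuous
centered Gaussian processes with covariances $2V_ae^{-(a-1/2)|t-s|}$, and
set
\begin{equation}\label{eq:G}
G(p,t)=\sum_{a\ge2}c_a(p)G^{(a)}(t).
\end{equation}

\begin{theorem}[Joint functional central limit theorem]\label{thm:main}
Let $d\ge0$ be an integer.
\begin{enumerate}
\item[(i)] The series \eqref{eq:G} converges in
$L^2(\Omega;C^d(K;C(I_T)))$. Its sum is a centered Gaussian field with
\begin{equation}\label{eq:Gcov}
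\Cov\bigl(G(p,s),G(p',t)\bigr)
=2\sum_{a\ge2}V_a\,c_a(p)c_a(p')\,e^{-(a-\frac12)|t-s|},
\end{equation}
and this series converges absolutely and uniformly on $K^2\times I_T^2$.
\item[(ii)] For $*\in\{\ec,\dc\}$, as $N\to\infty$,
\[
\mathcal Z_N^{*,\poly}\Longrightarrow G\ \text{ in }C(I_T;C^d(K)),
\qquad
\mathcal Z_N^{*,\fl}\Longrightarrow G\ \text{ in }D(I_T;C^d(K)),
\]
where $D$ carries the Skorokhod $J_1$-topology.
\end{enumerate}
\end{theorem}

Since $C(I_T;C(K))=C(K\times I_T)$, part (i) with $d=1$ and part (ii)
with $d=0$ together are \cite[Theorems~1.1 and~2.2]{CFZ26}. Convergence
for $d\ge1$ is not asserted there. We also recover
\cite[Corollary~1.2]{CFZ26}.

\begin{corollary}[Normalized norms]\label{cor:norm}
The polygonal and floor fields built in the same way from
$W_n(p)=\sqrt n\,(n^{-1/2}\|q_n\|_p-m_p^{1/p})$ converge in law, in
$C(K\times I_T)$ and $D(I_T;C(K))$ respectively, to
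\[
H(p,t)=\mathfrak a_pG(p,t),\qquad \mathfrak a_p=p^{-1}m_p^{1/p-1}.
\]
\end{corollary}

\subsection{Main difficulties and ideas of the proof}

One has to prove asymptotic normality, compare nearby lengths, and
control the singularity of $|z|^p$ at the origin. A single Hessian bound
settles the first two points for smooth functions.

\idea{Smooth test functions.}
Like Salem and Zygmund \cite{SZ54}, we begin with the angular integral of
a plane wave. Other smooth functions are reached by Fourier inversion, as
is usual for linear eigenvalue statistics \cite{LP09}. The second
differences of the plane-wave statistic are explicit, and orthogonality
shows that their matrix has operator norm $O(n^{-1/2})$. That a small
Hessian forces a Gaussian limit is Chatterjee's second-order Poincar\'e
principle \cite{Cha09}. His theorem excludes discrete laws, and the
versions for signs in \cite{KRT17,ERTZ23} are phrased through moments of
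individual matrix entries. We therefore prove the operator-norm version
that we need. Its proof combines the covariance formula of the discrete
Malliavin--Stein method \cite{NPR10} with Tikhomirov's differential
equation for the characteristic function \cite{Tik80}.

\idea{Nested lengths.}
The statistic is an even function of the signs, so its first differences
have mean zero. The Hessian bound and the Poincar\'e inequality then show
that each first difference has size $n^{-1/2}$ in every $L^q$. This is
the mechanism of second-order concentration; see \cite{GS20}. Thus $n-m$
added signs contribute $O(\sqrt{(n-m)/n})$, which is the increment bound
needed for tightness.

\idea{The singularity at the origin.}
We write $|z|^p$ as an integral of dilates $\psi(z/r)$ of one bump
function and estimate each scale separately. Decompositions by scale are
used for rough test functions in \cite{SW13} and in \cite{CFZ26}. From
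\cite[Appendix~F.5]{CFZ26} we take the idea of bounding sign flips by
Bessel's inequality. Here it bounds the fluctuation at scale $r$ by the
normalized measure of the angles where $|q_n|/\sqrt n\lesssim r$. A
smoothed version of this measure is itself a statistic of the same kind.
It therefore satisfies a self-bounding inequality, which closes for
$r\gtrsim n^{-1/4}$. Smaller scales need no cancellation, because
$\sqrt n\,r^2$ is bounded there.

\subsection{Scope and organization}

No result of \cite{CFZ26} is used. Beyond classical analysis and
probability, we quote only the Kolmogorov--Chentsov tightness criterion,
which is stated in Section~\ref{sec:paths}. The Laguerre tail rates and
the $O(n^{-1})$ bias bound of \cite{CFZ26} are intermediate results of
that paper, and we neither need nor reprove them.

Section~\ref{sec:cube} contains two inequalities on the discrete cube.
Section~\ref{sec:smooth} treats smooth functions, and
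Section~\ref{sec:scales} passes to the powers $|z|^p$. The limiting field
is constructed in Section~\ref{sec:field}, and Section~\ref{sec:joint}
completes the proof.

\section{Model and calculus on the discrete cube}\label{sec:cube}

In this section we fix notation and derive a moment inequality and a
normal approximation from one covariance identity.

\subsection{Angular statistics and test functions}

Identify $\C$ with $\R^2$, with inner product
$\ip{\xi}{z}=\Re(\bar\xi z)$. Put $Z_n(\theta)=q_n(e^{i\theta})/\sqrt n$.
For a locally bounded Borel function $f$ on $\C$, define
\[
I_n(f)=\int_\T f(Z_n)\dd\mu,\qquad
X_n(f)=\sqrt n\,\bigl(I_n(f)-\E I_n(f)\bigr),\qquad f_r(z)=f(z/r).
\]
Let $h_p(z)=|z|^p$, and let $\zeta$ have density $\pi^{-1}e^{-|z|^2}$.
Then $Y_n^{\ec}(p)=X_n(h_p)$ and $m_p=\E h_p(\zeta)$.

A \emph{test function} is a real radial Schwartz function $f$ on $\C$.
With $e_\xi(z)=e^{i\ip{\xi}{z}}$, we write
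\[
f=\int_\C\widehat f(\xi)\,e_\xi\dd\xi,\qquad
[f]=\int_\C(1+|\xi|)^4|\widehat f(\xi)|\dd\xi .
\]
The function $\widehat f$ is real and radial, and
$[f_r]\le(1+r^{-1})^4[f]$.

Throughout, $q\ge2$ is an even integer, $\|\cdot\|_{L^q}$ is the norm on
the probability space, and $|\cdot|$ is the Euclidean norm. Constants
never depend on $m,n,N$, or $r$.

\subsection{Differences and a moment inequality}

For $F:\{-1,1\}^n\to\C$, write $F=\E_kF+\eps_kD_kF$, where $\E_k$
averages over $\eps_k$ and
\[
D_kF=\tfrac12\bigl(F|_{\eps_k=1}-F|_{\eps_k=-1}\bigr).
\]
Neither $\E_kF$ nor $D_kF$ depends on $\eps_k$. Let $DF=(D_kF)_k$, and
let $D^2F=(D_jD_kF)_{j,k}$, a symmetric matrix with zero diagonal. We have
\begin{align}
D_k(FF')&=F\,D_kF'+F'D_kF-2\eps_kD_kF\,D_kF',\label{eq:product}\\
D_ke^{iF}&=ie^{iF}\int_0^{D_kF}e^{-2i\eps_ks}\dd s
\qquad(F\text{ real}).\label{eq:chain}
\end{align}
Indeed, both sides of \eqref{eq:chain} equal $ie^{i\E_kF}\sin D_kF$.

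Expand $F=\sum_SF_S\eps_S$, where $\eps_S=\prod_{j\in S}\eps_j$, and put
$F^\sharp=\sum_{S\ne\varnothing}|S|^{-1}F_S\eps_S$. Orthonormality of the
$\eps_S$ gives
\begin{equation}\label{eq:covid}
\E[FF']-\E F\,\E F'=\sum_k\E[D_kF^\sharp\,D_kF'].
\end{equation}
Let $P_s\eps_S=s^{|S|}\eps_S$. Thus $P_sF(\eps)$ is the average of
$F((\eps_j\delta_j)_j)$ over independent signs $\delta_j$ of mean $s$.
Since
\[
DF^\sharp=\int_0^1P_sDF\dd s,\qquad
D^2F^\sharp=\int_0^1sP_sD^2F\dd s,
\]
Jensen's inequality shows that passing from $F$ to $F^\sharp$ increases
none of the quantities
\begin{equation}\label{eq:contract}
\|D_kF\|_{L^q},\qquad \bigl\||DF|\bigr\|_{L^q},\qquad
\max_\eps\|D^2F(\eps)\|_{\op}.
\end{equation}

The following Poincar\'e inequality is well known; see, for instance,
\cite{BELP08}.

\begin{lemma}\label{lem:poincare}
For real $F$, we have
$\|F-\E F\|_{L^q}\le\sqrt{q-1}\,\bigl\||DF|\bigr\|_{L^q}$.
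\end{lemma}

\begin{proof}
Assume $\E F=0$. Convexity of $x^{q-2}$ gives
$|D_k(F^{q-1})|\le(q-1)|D_kF|\,\E_kF^{q-2}$. By \eqref{eq:covid},
H\"older's inequality, and \eqref{eq:contract},
\[
\E F^q\le(q-1)\,\E\bigl[F^{q-2}|DF^\sharp||DF|\bigr]
\le(q-1)\|F\|_{L^q}^{q-2}\bigl\||DF|\bigr\|_{L^q}^2 .\qedhere
\]
\end{proof}

\subsection{Normal approximation from a Hessian bound}

We next apply the Poincar\'e inequality to first differences.

\begin{lemma}\label{lem:clt}
Let $F:\{-1,1\}^n\to\R$ satisfy $F(-\eps)=F(\eps)$, $\E F=0$, and
$\|D^2F\|_{\op}\le Bn^{-1/2}$ at every point. Then
\begin{gather}
\|D_kF\|_{L^q}\le\sqrt{q-1}\,Bn^{-1/2}\qquad\text{for every }k,
\label{eq:influence}\\
\bigl|\E e^{iF}-e^{-\Var(F)/2}\bigr|\le(4B^2+3B^3)\,n^{-1/2}.
\label{eq:normal}
\end{gather}
\end{lemma}

\begin{proof}
The function $D_kF$ is odd, so it has mean zero. Its gradient is a column
of $D^2F$ and has length at most $Bn^{-1/2}$. Lemma~\ref{lem:poincare}
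gives \eqref{eq:influence}. In particular, $|DF|$ and $|DF^\sharp|$ have
$L^2$-norm at most $B$.

Put $\Theta=\sum_kD_kF\,D_kF^\sharp$ and $\sigma^2=\Var F$, so that
$\E\Theta=\sigma^2$ by \eqref{eq:covid}. The product rule gives
\[
D_j\Theta=(D^2F\,DF^\sharp)_j+(D^2F^\sharp\,DF)_j
-2\eps_j\sum_kD_jD_kF\;D_jD_kF^\sharp .
\]
The last sum is at most $B^2/n$ in absolute value. Hence
$|D\Theta|\le Bn^{-1/2}(|DF^\sharp|+|DF|+2B)$, and
Lemma~\ref{lem:poincare} yields
$\|\Theta-\sigma^2\|_{L^2}\le4B^2n^{-1/2}$.

Let $\chi(u)=\E e^{iuF}$ for $0\le u\le1$. By \eqref{eq:chain},
$|D_ke^{iuF}-iue^{iuF}D_kF|\le|D_kF|^2$. Applying \eqref{eq:covid} to
$\chi'(u)=i\E[Fe^{iuF}]$, we obtain
\[
\bigl|\chi'(u)+u\,\E[\Theta e^{iuF}]\bigr|
\le\sum_k\|D_kF^\sharp\|_{L^2}\|D_kF\|_{L^4}^2\le3B^3n^{-1/2}.
\]
Therefore $|\chi'(u)+u\sigma^2\chi(u)|\le(4B^2+3B^3)n^{-1/2}$.
Integrating the derivative of $e^{(u^2-1)\sigma^2/2}\chi(u)$ over $[0,1]$
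proves \eqref{eq:normal}.
\end{proof}

\section{Limits for smooth test functions}\label{sec:smooth}

This section computes with plane waves. We obtain the Hessian and
increment bounds, then the expectation, and finally the covariance.

\subsection{Hessian and increment bounds}

\begin{proposition}\label{prop:hessian}
For every test function $f$ and all $1\le m\le n$,
\begin{gather}
\|D^2X_n(f)\|_{\op}\le[f]\,n^{-1/2},\label{eq:hessian}\\
\|X_n(f)-X_m(f)\|_{L^q}\le q\,[f]\sqrt{(n-m)/n}.\label{eq:increment}
\end{gather}
\end{proposition}

\begin{proof}
Fix $\xi\in\C$ and set
\[
b_k(\theta)=\ip{\xi}{e^{ik\theta}},\qquad
w_{n,k}(\theta)=\int_0^{b_k(\theta)}e^{-2i\eps_ks/\sqrt n}\dd s .
\]
Then
\[
|w_{n,k}|\le|\xi|,\qquad |w_{n,k}-b_k|\le|\xi|^2n^{-1/2},\qquad
|w_{n,k}-w_{m,k}|\le|\xi|^2(m^{-1/2}-n^{-1/2}).
\]
Since $b_k=\frac12(\bar\xi e^{ik\theta}+\xi e^{-ik\theta})$,
orthogonality gives $\|\sum_kc_kb_k\|_{L^2(\mu)}\le|\xi||c|$ for
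$c\in\C^n$. Put $A=|\xi|+|\xi|^2$. By the Cauchy--Schwarz inequality and
then duality,
\begin{equation}\label{eq:frame}
\Bigl\|\sum_{k<n}c_kw_{n,k}\Bigr\|_{L^2(\mu)}\le A|c|,\qquad
\sum_{k<n}\Bigl|\int_\T g\,w_{n,k}\dd\mu\Bigr|^2
\le A^2\|g\|_{L^2(\mu)}^2 .
\end{equation}

Identity \eqref{eq:chain} says that
$D_ke_\xi(Z_n)=in^{-1/2}e_\xi(Z_n)w_{n,k}$, and $w_{n,k}$ depends on no
sign other than $\eps_k$. Thus, for distinct $j,k<n$,
\begin{equation}\label{eq:planewave}
\begin{aligned}
D_kX_n(e_\xi)&=i\int_\T e_\xi(Z_n)\,w_{n,k}\dd\mu,\\
D_jD_kX_n(e_\xi)&=-n^{-1/2}\int_\T e_\xi(Z_n)\,w_{n,j}w_{n,k}\dd\mu .
\end{aligned}
\end{equation}
If we also allow $j=k$, the last expression defines a matrix of norm at
most $A^2n^{-1/2}$, by \eqref{eq:frame}. Deleting its diagonal changes the
norm by at most $|\xi|^2n^{-1/2}$. As $A^2+|\xi|^2\le(1+|\xi|)^4$,
integration against $\widehat f$ proves \eqref{eq:hessian}.

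Put $\rho=(n-m)/n$. For $k<m$, the difference
$D_kX_n(e_\xi)-D_kX_m(e_\xi)$ equals
\[
i\int_\T\bigl(e_\xi(Z_n)-e_\xi(Z_m)\bigr)w_{n,k}\dd\mu
+i\int_\T e_\xi(Z_m)(w_{n,k}-w_{m,k})\dd\mu .
\]
We have $\|Z_n-Z_m\|_{L^2(\mu)}^2=2-2\sqrt{m/n}\le2\rho$. So, by
\eqref{eq:frame}, the vector of these differences has length at most
$A|\xi|\sqrt{2\rho}+|\xi|^2\rho\le(1+|\xi|)^4\sqrt\rho$. For
$F=X_n(f)-X_m(f)$, integration against $\widehat f$ gives
\[
\sum_{k<m}|D_kF|^2\le[f]^2\rho .
\]
For $m\le k<n$ we have $D_kF=D_kX_n(f)$. Since $f$ is even, so is
$X_n(f)$, and \eqref{eq:influence} gives
$\|D_kF\|_{L^q}^2\le(q-1)[f]^2/n$. Adding the two ranges, we find
$\||DF|\|_{L^q}^2\le q[f]^2\rho$. Lemma~\ref{lem:poincare} now proves
\eqref{eq:increment}.
\end{proof}

\subsection{Expectations}

Let $\Delta_n(\theta)=n^{-1}\sum_{j<n}e^{ij\theta}$. We shall use
$\int\Delta_n\dd\mu=\int|\Delta_n|^2\dd\mu=1/n$, the bound
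$|\Delta_n(\theta)|\le\min\{1,\pi/(n|\theta|)\}$ for $|\theta|\le\pi$,
and the identity
\begin{equation}\label{eq:dirichlet}
\frac1n\sum_{j<n}\ip{\xi}{e^{ij\theta}}\ip{\eta}{e^{ij\varphi}}
=\tfrac12\Re\bigl(\bar\xi\bar\eta\,\Delta_n(\theta+\varphi)\bigr)
+\tfrac12\Re\bigl(\bar\xi\eta\,\Delta_n(\theta-\varphi)\bigr).
\end{equation}
Write
\[
\phi_n(\xi,\theta)=\E e_\xi(Z_n(\theta))
=\prod_{j<n}\cos\bigl(n^{-1/2}\ip{\xi}{e^{ij\theta}}\bigr),
\]
and recall that $\E e_\xi(\zeta)=e^{-|\xi|^2/4}$.

\begin{lemma}\label{lem:mean}
For $|\xi|\le\sqrt n$,
\begin{equation}\label{eq:charfn}
\int_\T\bigl|\phi_n(\xi,\theta)-e^{-|\xi|^2/4}\bigr|\dd\mu(\theta)
\le Cn^{-3/4}.
\end{equation}
Consequently, for every test function $f$ and every $r\ge n^{-1/4}$,
\begin{equation}\label{eq:mean}
|\E I_n(f_r)-\E f_r(\zeta)|\le C[f]\,n^{-3/4}.
\end{equation}
\end{lemma}

\begin{proof}
For $|x|\le1$ we have $-Cx^4\le\log\cos x+x^2/2\le0$. Suppose that
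$|\Delta_n(2\theta)|\le1/2$. By \eqref{eq:dirichlet}, both $\log\phi_n$
and $-|\xi|^2/4$ are at most $-|\xi|^2/8$, and they differ by at most
$|\xi|^2|\Delta_n(2\theta)|+C|\xi|^4/n$. Hence
\[
\bigl|\phi_n(\xi,\theta)-e^{-|\xi|^2/4}\bigr|
\le C\bigl(|\Delta_n(2\theta)|+n^{-1}\bigr).
\]
This inequality is trivial for the other angles. The integral of its
right side is $O(n^{-1}\log 2n)$, which proves \eqref{eq:charfn}.

For \eqref{eq:mean}, write $f_r=\int\widehat f(\xi)e_{\xi/r}\dd\xi$. Use
\eqref{eq:charfn} where $|\xi|\le n^{1/4}$, and note that
$\int_{|\xi|>n^{1/4}}|\widehat f|\le[f]/n$.
\end{proof}

\subsection{Covariance across nested lengths}

The Laguerre polynomials $L_a$ are orthonormal for the law
$e^{-x}\dd x$ of $|\zeta|^2$. Their generating function is
$\sum_aL_a(x)s^a=(1-s)^{-1}e^{-xs/(1-s)}$; see \cite[\S5.1]{Sze75}. For
real radial $f,g$ with $f(\zeta),g(\zeta)\in L^2$ and for $0<\tau\le1$,
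put
\[
\ell_a(f)=\E[f(\zeta)L_a(|\zeta|^2)],\qquad
\mathcal K_\tau(f,g)=2\sum_{a\ge2}V_a\tau^{a-\frac12}\ell_a(f)\ell_a(g).
\]
Bessel's inequality and the generating function give
\begin{gather}
|\mathcal K_\tau(f,g)|\le2\|f(\zeta)\|_{L^2}\|g(\zeta)\|_{L^2},
\label{eq:Kbound}\\
\sum_{a\ge0}\ell_a(f)s^a=\E f(\sqrt{1-s}\,\zeta),\qquad 0\le s<1.
\label{eq:generating}
\end{gather}
In particular, $\ell_a(h_p)=c_a(p)$.

\begin{proposition}\label{prop:cov}
Let $f,g$ be test functions. If $m\le n$ tend to infinity and
$m/n\to\tau\in(0,1]$, then
$\Cov(X_m(f),X_n(g))\to\mathcal K_\tau(f,g)$.
\end{proposition}

\begin{proof}
Let $J_\xi$ be the average of the function $\cos\ip{\xi}{\cdot}$ over the
argument of $\xi$. Then $f=\int\widehat f(\xi)J_\xi\dd\xi$, and likewise
for $g$. By \eqref{eq:frame}, \eqref{eq:planewave}, and
Lemma~\ref{lem:poincare}, $\|X_n(J_\xi)\|_{L^2}\le|\xi|+|\xi|^2$.
Dominated convergence and \eqref{eq:Kbound} therefore reduce the claim to
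the pair $J_\xi,J_\eta$. Put $u=|\xi|^2/4$ and $v=|\eta|^2/4$. By
\eqref{eq:generating}, $\ell_a(J_\xi)=e^{-u}u^a/a!$, so we must show that
\begin{equation}\label{eq:target}
\Cov(X_m(J_\xi),X_n(J_\eta))\longrightarrow
2e^{-u-v}\sum_{a\ge2}V_a\tau^{a-\frac12}\frac{(uv)^a}{(a!)^2}.
\end{equation}
Below, $n$ is large and the error terms depend only on $u,v,\tau$.

For $j<m$, put $x_j=m^{-1/2}\ip{\xi}{e^{ij\theta}}$ and
$y_j=n^{-1/2}\ip{\eta}{e^{ij\varphi}}$. Independence of the signs and the
addition formula for the cosine give
\[
\Cov\bigl(\cos\ip{\xi}{Z_m(\theta)},\cos\ip{\eta}{Z_n(\varphi)}\bigr)
=\phi_m(\xi,\theta)\,\phi_n(\eta,\varphi)\,Q,
\]
where
\[
Q=\frac12\sum_\pm\prod_{j<m}(1\pm\tan x_j\tan y_j)-1 .
\]
Set $R=\sum_jx_jy_j=O(1)$ and $\kappa=\sum_jx_j^2y_j^2=O(n^{-1})$. Since
$\tan x_j\tan y_j=x_jy_j+O(n^{-2})$, the logarithms of the two products
are $\pm R'-\kappa/2+O(n^{-2})$, with a common $R'=R+O(n^{-1})$. Hence
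\[
Q=\cosh R-1-\kappa/2+O\bigl(|R|/n+n^{-2}\bigr).
\]
By orthogonality, the integral of $R^2$ in either angle is $O(n^{-1})$,
uniformly in the other angle. The same is then true of $|Q|$. So
\eqref{eq:charfn} allows us to replace $\phi_m\phi_n$ by $e^{-u-v}$, and
\begin{equation}\label{eq:covreduced}
\Cov\bigl(X_m(\cos\ip{\xi}{\cdot}),X_n(\cos\ip{\eta}{\cdot})\bigr)
=e^{-u-v}\sqrt{mn}\iint\Bigl(\cosh R-1-\frac\kappa2\Bigr)+o(1),
\end{equation}
where $\iint$ denotes integration with respect to $\mu\otimes\mu$.

By \eqref{eq:dirichlet}, $R=R_++R_-$ with
\[
R_+=\tfrac12\sqrt{m/n}\,\Re\bigl(\bar\xi\bar\eta\,\Delta_m(\theta+\varphi)\bigr),
\qquad
R_-=\tfrac12\sqrt{m/n}\,\Re\bigl(\bar\xi\eta\,\Delta_m(\theta-\varphi)\bigr).
\]
Under $\mu\otimes\mu$, the angles $\theta+\varphi$ and $\theta-\varphi$
are independent and uniform. Thus $R_+$ and $R_-$ are independent and
bounded, with first and second moments $O(n^{-1})$. Each of the integrals
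$\iint e^{R}$ and $\iint e^{-R}$ therefore splits into two factors of the
form $1+O(n^{-1})$. It follows that
\[
\iint(\cosh R-1)=\iint(\cosh R_+-1)+\iint(\cosh R_--1)+O(n^{-2}).
\]

Now average \eqref{eq:covreduced} over the arguments of $\xi$ and $\eta$.
The average of $\cosh\Re w$ over the argument of $w$ is
$\sum_{a\ge0}(|w|^2/4)^a/(a!)^2$. Hence $\sqrt{mn}\iint(\cosh R-1)$
contributes
\[
2\sum_{a\ge1}\frac{(uv)^a}{(a!)^2}\Bigl(\frac mn\Bigr)^{a-\frac12}V_{a,m}
+o(1),
\qquad V_{a,m}=m\int_\T|\Delta_m|^{2a}\dd\mu\le V_{1,m}=1 .
\]
The average of $\sqrt{mn}\,\kappa/2$ is $2uv\sqrt{m/n}$, which cancels
the term $a=1$ exactly. Finally, the substitution $\theta=x/m$ and the
bound $|\Delta_m(x/m)|\le\min\{1,\pi/|x|\}$ give $V_{a,m}\to V_a$.
Dominated convergence in the sum proves \eqref{eq:target}.
\end{proof}

\section{Moment estimates over all scales}\label{sec:scales}

In this section we bound the statistic of a bump function uniformly in
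its radius. Integration over the radius then gives all the estimates for
the power functions.

\subsection{Sign flips}

The next lemma is a variant of the sign-flip bound in
\cite[Appendix~F.5]{CFZ26}.

\begin{lemma}\label{lem:flip}
Let $f\in C^2(\C)$ be real, and let $g$ be a bounded Borel function such
that $|\nabla f(z)|^2\le g(z)$ and $\|\nabla^2f(z+w)\|_{\op}\le g(z)$
for all $z$ and all $|w|\le2n^{-1/2}$. Then
\[
|DX_n(f)|\le I_n(g)^{1/2}+I_n(g).
\]
\end{lemma}

\begin{proof}
By the fundamental theorem of calculus,
\[
D_kX_n(f)=\frac12\int_{-1}^1\int_\T
\bigl\langle\nabla f\bigl(Z_n+(s-\eps_k)n^{-1/2}e^{ik\theta}\bigr),
e^{ik\theta}\bigr\rangle\dd\mu\dd s .
\]
This differs from $\int\ip{\nabla f(Z_n)}{e^{ik\theta}}\dd\mu$ by at most
$n^{-1/2}I_n(g)$. The functions $e^{ik\theta}$ are orthonormal in
$L^2(\mu;\R^2)$, so Bessel's inequality completes the proof.
\end{proof}

\subsection{Uniform bounds for bump functions}

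Fix a nonzero test function $\psi\ge0$ supported in $\{1\le|z|\le2\}$,
and put
\[
\beta_n(r)=\sqrt n\,\bigl(\E I_n(\psi_r)-\E\psi_r(\zeta)\bigr).
\]

\begin{proposition}\label{prop:scales}
For all $n\ge1$ and $r>0$,
\begin{equation}\label{eq:scales}
\|X_n(\psi_r)\|_{L^q}\le C_qe^{-r^2/(16q)},\qquad
|\beta_n(r)|\le Ce^{-r^2/12}.
\end{equation}
Moreover, $\beta_n(r)\to0$ for each fixed $r$.
\end{proposition}

\begin{proof}
We use the test function $\omega(z)=\exp(-\sqrt{1+|z|^2})$. It satisfies
$\omega(z+w)\le e^{|w|}\omega(z)$, and
\[
|\nabla f|^2+\|\nabla^2f\|_{\op}\le C\omega
\quad\text{for }f\in\{\omega,\psi\},
\qquad
0\le\psi_r\le C\omega_s\quad\text{for }r\le s .
\]
Put $A_r=r^{-2}I_n(\omega_r)$. Since $\zeta$ has a bounded density,
\eqref{eq:mean} gives
\begin{equation}\label{eq:occupation}
\E\omega_r(\zeta)\le Cr^2,\qquad \E A_r\le C
\qquad(r\ge n^{-1/4}).
\end{equation}

For $r\ge n^{-1/4}$ and $f\in\{\omega,\psi\}$, Lemma~\ref{lem:flip}
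applies to $f_r$ with $g=Cr^{-2}\omega_r$. Together with
Lemma~\ref{lem:poincare}, it gives a constant $B_q\ge1$ such that
\begin{equation}\label{eq:selfbound}
\|X_n(f_r)\|_{L^q}\le B_q\bigl(1+\|A_r\|_{L^q}\bigr).
\end{equation}
Take $f=\omega$ and observe that
$X_n(\omega_r)=\sqrt n\,r^2(A_r-\E A_r)$. For
$r\ge r_n:=(2B_q)^{1/2}n^{-1/4}$, we get
\[
\|A_r\|_{L^q}\le\E A_r+\tfrac12\bigl(1+\|A_r\|_{L^q}\bigr),
\qquad\text{hence}\qquad \|A_r\|_{L^q}\le C .
\]
Now \eqref{eq:selfbound} with $f=\psi$ shows that
$\|X_n(\psi_r)\|_{L^q}\le C_q$ for $r\ge r_n$. For $r<r_n$, the
inequality $0\le\psi_r\le C\omega_{r_n}$ gives
\[
\|X_n(\psi_r)\|_{L^q}\le C\sqrt n\,r_n^2\,\|A_{r_n}\|_{L^q}\le C_q .
\]

It remains to obtain decay for $r\ge4$. Hoeffding's inequality, applied
to both coordinates, gives $\Prob(|Z_n(\theta)|\ge x)\le4e^{-x^2/4}$.
Lemma~\ref{lem:flip} applies to $\psi_r$ with
$g=C\mathbf 1_{\{|z|\ge r/2\}}$. Since $I_n(g)\le C$, it yields
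\[
\E|DX_n(\psi_r)|^q\le C_q\,\E I_n(g)\le C_qe^{-r^2/16}.
\]
With Lemma~\ref{lem:poincare}, this proves the first bound in
\eqref{eq:scales}.

If $r\ge n^{-1/4}$, then \eqref{eq:mean} and the same tail bound give
\[
|\beta_n(r)|\le C\sqrt n\,\min\{n^{-3/4},e^{-r^2/4}\}
\le C\sqrt n\,(n^{-3/4})^{2/3}(e^{-r^2/4})^{1/3}=Ce^{-r^2/12}.
\]
The first inequality also shows that $\beta_n(r)\to0$. If $r<n^{-1/4}$,
then $\psi_r\le C\omega_{n^{-1/4}}$, and \eqref{eq:occupation} gives
$|\beta_n(r)|\le C$.
\end{proof}

\subsection{Passage to the power functions}

The function $M(p)=\int_0^\infty\psi(1/r)r^{p-1}\dd r$ is smooth and
positive. Put $\lambda(p,r)=r^{p-1}/M(p)$. The substitution $r=|z|s$
shows that
\begin{equation}\label{eq:mellin}
h_p(z)=\int_0^\infty\psi_r(z)\,\lambda(p,r)\dd r .
\end{equation}
For every $d\ge0$,
\begin{equation}\label{eq:weight}
\|\lambda(\cdot,r)\|_{C^d(K)}\le C_{K,d}\bigl(r^{p_-/2-1}+r^{p_+}\bigr).
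\end{equation}

\begin{proposition}\label{prop:power}
Put $\delta=\min\{p_-,1\}/32$. For every $d$ and $q$, there is
$C=C_{K,d,q}$ such that, for all $1\le m\le n$,
\begin{equation}\label{eq:power}
\bigl\|\|Y_n^{\ec}\|_{C^d(K)}\bigr\|_{L^q}\le C,\qquad
\bigl\|\|Y_n^{\ec}-Y_m^{\ec}\|_{C^d(K)}\bigr\|_{L^q}
\le C\Bigl(\frac{n-m}n\Bigr)^{\delta}.
\end{equation}
Moreover, the deterministic difference $Y_n^{\dc}-Y_n^{\ec}$ tends to
zero in $C^d(K)$.
\end{proposition}

\begin{proof}
By \eqref{eq:mellin} and Tonelli's theorem,
\[
Y_n^{\ec}(p)=\int_0^\infty X_n(\psi_r)\lambda(p,r)\dd r,\qquad
Y_n^{\dc}(p)-Y_n^{\ec}(p)=\int_0^\infty\beta_n(r)\lambda(p,r)\dd r .
\]
By \eqref{eq:scales} and \eqref{eq:weight}, both integrals converge
absolutely in $C^d(K)$. Minkowski's inequality gives the first bound in
\eqref{eq:power}, and dominated convergence gives the last assertion.

For the increments, take the geometric mean of \eqref{eq:increment} and
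\eqref{eq:scales} with weights $2\delta$ and $1-2\delta$. This gives
\[
\|X_n(\psi_r)-X_m(\psi_r)\|_{L^q}
\le C_q\Bigl(\frac{n-m}n\Bigr)^{\delta}(1+r^{-1})^{8\delta}e^{-r^2/(32q)}.
\]
Since $8\delta<p_-/2$, the right side is integrable against the weight in
\eqref{eq:weight}.
\end{proof}

The exponent $\delta$ does not depend on $q$. This is what will let us
apply the Kolmogorov--Chentsov criterion.

\section{Construction of the Gaussian field}\label{sec:field}

We now verify the assertions about the series \eqref{eq:G}. Let
$\mathscr C^d$ be the Banach space of functions on $K\times I_T$ whose
$p$-derivatives of orders $0,\dots,d$ are jointly continuous. Up to
equivalence of norms, it is both $C^d(K;C(I_T))$ and $C(I_T;C^d(K))$.

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i)}]
With $w=1+p/2$, we have $c_a(p)=\Gamma(w)\prod_{j=1}^a(1-w/j)$, which is
holomorphic for $\Re p>0$. The inequality
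$|1-w/j|\le\exp(-\Re w/j+|w|^2/(2j^2))$ gives
$|c_a(p)|\le Ca^{-1-\Re p/2}$ on compact subsets of this half-plane.
Cauchy's estimates on discs of radius $p_-/2$ then yield
\[
\|c_a\|_{C^d(K)}\le Ca^{-1-p_-/4}.
\]

Let $\mathsf B$ be a standard Brownian motion. The process
$U(t)=e^{-t}\mathsf B(e^{2t})$ is stationary, and $\sup_{[0,1]}|U|$ has
moments of all orders. The mode $G^{(a)}$ has the law of
$t\mapsto\sqrt{2V_a}\,U((a-\frac12)t)$. Covering $[-aT,aT]$ by $O(a)$
unit intervals, we get $\E\|G^{(a)}\|_{C(I_T)}^q\le C_{q,T}\,a$.

Choose $q>4/p_-$. The $a$-th term of \eqref{eq:G} then has norm
$O(a^{-1-p_-/4+1/q})$ in $L^2(\Omega;\mathscr C^d)$, so the series
converges absolutely in that space. Its sum is centered Gaussian.
Independence of the modes gives \eqref{eq:Gcov}, whose terms are
uniformly $O(a^{-2})$.
\end{proof}

Since $\ell_a(h_p)=c_a(p)$, formula \eqref{eq:Gcov} can be written as
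\begin{equation}\label{eq:GK}
\Cov\bigl(G(p,s),G(p',t)\bigr)=\mathcal K_{e^{-|t-s|}}(h_p,h_{p'}).
\end{equation}

\section{Joint convergence and proof of the main results}\label{sec:joint}

In this section we identify the finite-dimensional limits and prove
tightness. The changes of interpolation, centering, and normalization at
the end are standard, and they parallel \cite[Section~10]{CFZ26}.

\subsection{Finite-dimensional distributions}

\begin{proposition}\label{prop:fdd}
The finite-dimensional distributions of
$(p,t)\mapsto Y^{\ec}_{n_N(t)}(p)$ converge to those of $G$.
\end{proposition}

\begin{proof}
Fix finitely many points $(p_j,t_j)\in K\times I_T$ and real numbers
$\alpha_j$. For $\Lambda>1$, let $h_{p,\Lambda}$ be the integral in
\eqref{eq:mellin} restricted to $1/\Lambda\le r\le\Lambda$. This is a
test function. Put
\[
F_N=\sum_j\alpha_jX_{n_N(t_j)}(h_{p_j}),\qquad
F_{N,\Lambda}=\sum_j\alpha_jX_{n_N(t_j)}(h_{p_j,\Lambda}).
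\]
The variable $F_{N,\Lambda}$ is a centered even function of $n_+$ signs.
By \eqref{eq:hessian}, it satisfies
$\|D^2F_{N,\Lambda}\|_{\op}\le Bn_+^{-1/2}$ with $B$ independent of $N$.
Hence \eqref{eq:normal} and Proposition~\ref{prop:cov} give
\[
\lim_{N\to\infty}\E e^{iF_{N,\Lambda}}=e^{-\sigma_\Lambda^2/2},\qquad
\sigma_\Lambda^2=\sum_{j,k}\alpha_j\alpha_k\,
\mathcal K_{e^{-|t_j-t_k|}}(h_{p_j,\Lambda},h_{p_k,\Lambda}).
\]

Now let $\Lambda\to\infty$. By \eqref{eq:scales} and \eqref{eq:weight},
$\sup_N\|F_N-F_{N,\Lambda}\|_{L^2}\to0$. Also
$0\le h_{p,\Lambda}\uparrow h_p$, so
$h_{p,\Lambda}(\zeta)\to h_p(\zeta)$ in $L^2$. By \eqref{eq:Kbound} and
\eqref{eq:GK}, $\sigma_\Lambda^2$ tends to
$\sigma^2=\Var\sum_j\alpha_jG(p_j,t_j)$. Thus
$\E e^{iF_N}\to e^{-\sigma^2/2}$ for every choice of the $\alpha_j$,
which proves the claim.
\end{proof}

\subsection{Convergence in the path spaces}\label{sec:paths}

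We use the Kolmogorov--Chentsov criterion
\cite[Corollary~16.9]{Kal02} in the following form. Let $U_N$ be
continuous real random fields on a compact rectangle in $\R^2$. If their
values at one point are tight, and if
$\E|U_N(x)-U_N(y)|^q\le C|x-y|^\gamma$ for some $\gamma>2$, uniformly in
$N$, then $(U_N)$ is tight in the uniform topology.

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(ii)}]
Fix $q>2/\delta$. Extend $n\mapsto Y_n^{\ec}$ to real $x\ge1$ by linear
interpolation, and call the result $\widetilde Y_x$. For $1\le x\le y$,
\eqref{eq:power} implies
\[
\bigl\|\|\widetilde Y_y-\widetilde Y_x\|_{C^d(K)}\bigr\|_{L^q}
\le C\Bigl(\frac{y-x}x\Bigr)^{\delta}.
\]
Indeed, if $n\le x\le y\le n+1$, the left side is at most
$C(y-x)(n+1)^{-\delta}$. In the remaining case, insert the points
$\lceil x\rceil$ and $\lfloor y\rfloor$.

Put $\widetilde{\mathcal Z}_N(p,t)=\widetilde Y_{Ne^t}(p)$. The last
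estimate and the first bound in \eqref{eq:power}, used with $d+1$, give
\[
\bigl\|\partial_p^j\widetilde{\mathcal Z}_N(p,t)
-\partial_p^j\widetilde{\mathcal Z}_N(p',s)\bigr\|_{L^q}
\le C\bigl(|p-p'|+|t-s|^\delta\bigr),\qquad 0\le j\le d .
\]
These derivatives are also bounded in $L^q$. Since $q\delta>2$, each of
them is tight in $C(K\times I_T)$. The map
$F\mapsto(\partial_p^jF)_{j\le d}$ identifies $\mathscr C^d$ with a
closed subspace of $C(K\times I_T)^{d+1}$. So
$(\widetilde{\mathcal Z}_N)$ is tight in $\mathscr C^d$.

At any time $t$, the three fields $\widetilde{\mathcal Z}_N$,
$\mathcal Z_N^{\ec,\poly}$, and $\mathcal Z_N^{\ec,\fl}$ take values on
the segment joining $Y_n^{\ec}$ to $Y_{n+1}^{\ec}$, where $n=n_N(t)$.
By \eqref{eq:power} and a union bound,
\[
\E\max_{n_-\le n\le n_+}\|Y_{n+1}^{\ec}-Y_n^{\ec}\|_{C^d(K)}^q
\le CN^{1-q\delta}\longrightarrow0 .
\]
Thus the uniform distances between the three fields tend to zero in
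probability. Proposition~\ref{prop:fdd} and tightness now give
$\widetilde{\mathcal Z}_N\Rightarrow G$ in $\mathscr C^d$, because point
evaluations generate the Borel $\sigma$-field of that space. The
$J_1$-distance is at most the uniform distance, so both assertions for
$*=\ec$ follow from Slutsky's theorem.

Finally, changing the centering moves either path by at most
$\sup_{n\ge n_-}\|Y_n^{\dc}-Y_n^{\ec}\|_{C^d(K)}$. This tends to zero by
Proposition~\ref{prop:power}, which proves the assertions for $*=\dc$.
\end{proof}

\subsection{Normalized norms}

\begin{proof}[Proof of Corollary~\ref{cor:norm}]
The variable $S_N=\max_{n_-\le n\le n_+}\|Y_n^{\dc}\|_{C(K)}$ is the
supremum norm of $\mathcal Z_N^{\dc,\poly}$, so the sequence $(S_N)$ is
tight. Hence the event $S_N/\sqrt{n_-}\le\frac12\min_Km_p$ has
probability tending to one. On this event, Taylor's formula for $x^{1/p}$
at $x=m_p$ gives
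\[
\max_{n_-\le n\le n_+}\ \sup_{p\in K}
|W_n(p)-\mathfrak a_pY_n^{\dc}(p)|\le C_KS_N^2/\sqrt{n_-}.
\]
The right side tends to zero in probability. The bound passes to both
path constructions, since their values are convex combinations of the
values at integer lengths. Multiplication by $\mathfrak a_p$ is
continuous on both path spaces, and the result follows from
Theorem~\ref{thm:main}.
\end{proof}

\end{document}
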